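\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Eigenvalue Gaps and Compressions]{Eigenvalue Gaps and Joint Higher-Rank Numerical Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weaver conjectured that any $m$ Hermitian matrices of size $n>(m+1)(k-1)$ have a common scalar compression of rank $k$. We prove a sharp theorem of Borsuk--Ulam type on simultaneous eigenvalue multiplicities. It gives the conjecture, for all $m$ and $k$, for quantum measurements whose effects have at most $k$ eigenvalues strictly between $0$ and $1$. We also prove the conjecture for every tuple whose half-space bound is a single point. The full conjecture is not settled here. We show that it is equivalent to the case of effects of rank at most $2k-1$.
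\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the size of a quantum error-correcting code that can be guaranteed from the number of error conditions alone. The question is one about compressions of matrices, and its conjectured answer is a non-commutative form of Tverberg's theorem.

Let $\bA=(A_1,\dots,A_m)$ be a tuple of $n\times n$ Hermitian matrices. Its \emph{joint rank-$k$ numerical range} is
\[
\Lambda_k(\bA)=\{\lambda\in\R^m: PA_jP=\lambda_jP \text{ for all } j, \text{ for some rank-$k$ projection } P\}.
\]
The case of one complex matrix, that is $m\le 2$, was introduced by Choi, Kribs and \.Zyczkowski \cite{CKZ}. In that case the set is convex \cite{Wo} and is an explicit intersection of half-planes \cite{LS}. The joint version was studied by Li and Poon \cite{LP}. The basic problem is to decide when it must be non-empty.

\begin{conj}[Weaver \cite{We}]\label{conj}
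If $n>(m+1)(k-1)$, then $\Lambda_k(\bA)$ is non-empty.
\end{conj}

A \emph{measurement} is a tuple $A_1,\dots,A_d$ of positive semidefinite matrices, called its \emph{effects}, with sum $I$. Any $m$-tuple, together with $I$, has the same span as a measurement with $d=m+1$ effects. So the conjecture says that every measurement with $n>d(k-1)$ has a common scalar compression of rank $k$. This bound cannot be lowered, as $d$ complementary projections of rank $k-1$ show.

For commuting matrices the conjecture follows from Tverberg's theorem \cite{Tv,KLV,We}. It also holds for $m\le2$ \cite{CKZ,LPS}, and Liu recently proved it for $k=2$ \cite{Liu}. For general tuples, the argument of Knill, Laflamme and Viola \cite{KLV,LP} needs $n$ of order $kd^2$. A recent preprint of Zhang (\cite{Zh}, as reported in \cite{Liu}) reduces this to $n\ge dk-1$. This leaves a gap of $d-2$ dimensions.

We close the gap for two non-commutative classes, with $d$ and $k$ arbitrary. The main one consists of the measurements in which each effect has at most $k$ eigenvalues in the open interval $(0,1)$. It includes all measurements with effects of rank at most $k$. The other consists of the tuples for which the half-space bound on $\Lambda_k$ shrinks to a point. We do not prove Conjecture~\ref{conj} in general.

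The arguments of \cite{Liu,Zh} are variational, while ours are topological. The main one rests on a theorem about eigenvalue multiplicities, which has two antecedents. Friedland, Robbin and Sylvester \cite{FRS} used topology to force multiple eigenvalues in linear spaces of matrices. Eldan, Nazarov and Peres \cite{ENP} showed that $d$ real positive definite matrices of size $n>d(k-1)$ admit a common congruence after which each has trace more than $k$ times its norm. We obtain exact multiplicities at the same threshold, and we control the number of columns in the congruence. This control is what produces codes.

In \S\,\ref{S:values} we treat the half-space bound. The multiplicity theorem is proved in \S\,\ref{S:gaps}. In \S\,\ref{S:proj} we use it to obtain projections, and we reduce the general conjecture to effects of rank at most $2k-1$. The connection with error correction is described in \S\,\ref{S:end}.

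\section{Joint Compression-Values}\label{S:values}

Throughout, $k\ge2$. We write $a_1(H)\ge a_2(H)\ge\cdots$ for the eigenvalues of a Hermitian matrix $H$, and $\nu_+(H)$, $\nu_-(H)$ for the numbers of positive and negative ones. For $y\in\R^m$ put $y\cdot\bA=\sum_j y_jA_j$. The \emph{half-space bound} is the convex set
\[
\Omega_k(\bA)=\{\lambda\in\R^m:\ y\cdot\lambda\le a_k(y\cdot\bA)\ \text{ for all } y\in\R^m\}.
\]
By interlacing, $\Lambda_k(\bA)\subseteq\Omega_k(\bA)$, and $\Omega_k$ can only shrink when $\bA$ is compressed to a subspace of dimension at least $k$. The next fact is proved by the usual centerpoint argument, as in \cite{LPS}.

\begin{prop}\label{helly}
If $n>(m+1)(k-1)$, then $\Omega_k(\bA)$ is non-empty.
\end{prop}

\begin{proof}
For each $y$ there is a subspace of codimension $k-1$ on which $y\cdot\bA\le a_k(y\cdot\bA)I$. Any $m+1$ of these subspaces share a unit vector $x$. The point $(\langle A_jx,x\rangle)_j$ lies in the corresponding $m+1$ half-spaces, and in the compact convex hull of $\Lambda_1(\bA)$. Now apply Helly's theorem.
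\end{proof}

The next result turns half-space information into compressions. Fixed-point formulations of the compression problem for one matrix appear in \cite{CGHK}.

\begin{thm}\label{brouwer}
Let $D_1,\dots,D_d$ be Hermitian matrices with $\sum_iD_i=0$ and $\nu_-(D_i)\le l$ for all $i$. Then there is a subspace of codimension at most $(d-1)l$ on which every $D_i$ compresses to zero.
\end{thm}

\begin{proof}
We may assume $l\ge1$. Write $D_i=R_i-T_i^*T_i$, where $R_i\ge0$ and $T_i$ is $l\times n$. Stack the $T_i$ into one map $T:\C^n\to\C^{dl}$, and let $P_i$ be the projection of $\C^{dl}$ onto its $i$th block.

Since $\sum_iR_i=T^*T$, each $R_i$ vanishes on $\ker T$. Hence there are $M_i\ge0$ on $\ran T$ with sum $I$ and $R_i=T^*M_iT$. Extend each $M_i$ by $I/d$ on the orthogonal complement of $\ran T$. Then
\[
D_i=T^*(M_i-P_i)T,\qquad \sum_iM_i=I .
\]

The measurements $\rho=(\rho_1,\dots,\rho_d)$ on $\C^l$ form a compact convex set. For each such $\rho$, let $X_\rho:\C^l\to\C^{dl}$ be the isometry with blocks $\rho_i^{1/2}$. The map $\rho\mapsto(X_\rho^*M_iX_\rho)_i$ sends this set continuously into itself, so it has a fixed point $\rho$ by Brouwer's theorem. As $X_\rho^*P_iX_\rho=\rho_i$, we get $X_\rho^*(M_i-P_i)X_\rho=0$ for all $i$. The subspace $T^{-1}(\ran X_\rho)$ has the required properties.
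\end{proof}

The codimension is best possible: take $D_i=I/d-P_i$ on $\C^{dl}$. For $d=2$ and $D_1=-D_2=A-\lambda I$, the theorem recovers the description of $\Lambda_k(A)$ for a Hermitian matrix given in \cite{CKZ}.

\begin{thm}\label{critical}
Let $n>(m+1)(k-1)$. If $\Omega_k(\bA)$ is a single point, then $\Lambda_k(\bA)=\Omega_k(\bA)$.
\end{thm}

\begin{proof}
We use induction on $m$. For $m=0$ the claim is only that $n\ge k$. Let $m\ge1$, and translate so that $\Omega_k(\bA)=\{0\}$. The continuous function $g(y)=a_k(y\cdot\bA)$ is then non-negative on the unit sphere. Let $Z$ be its zero set there.

We claim that $0$ lies in the convex hull of $Z$. If not, there is $x\ne0$ with $y\cdot x<0$ for all $y\in Z$. Then $g$ has a positive minimum on the closed hemisphere $y\cdot x\ge0$. So $\varepsilon x\in\Omega_k(\bA)$ for small $\varepsilon>0$, a contradiction.

Choose a relation $\sum_{i=0}^et_iy_i=0$ with $y_i\in Z$, $t_i>0$ and $e$ minimal. The $y_i$ span a space of dimension $e\ge1$. After a linear change of coordinates, we may assume it is spanned by the first $e$ coordinate vectors. The matrices $D_i=-t_i\,y_i\cdot\bA$ have sum zero, and $\nu_-(D_i)\le k-1$. By Theorem~\ref{brouwer}, $A_1,\dots,A_e$ compress to zero on a subspace of dimension at least
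\[
n-e(k-1)>(m-e+1)(k-1).
\]
Let $\bA'$ be the compression of $(A_{e+1},\dots,A_m)$ to this subspace. If $\lambda'\in\Omega_k(\bA')$, then $(0,\lambda')\in\Omega_k(\bA)$. Together with Proposition~\ref{helly}, this gives $\Omega_k(\bA')=\{0\}$. By induction $0\in\Lambda_k(\bA')$, and so $0\in\Lambda_k(\bA)$.
\end{proof}

\section{Eigenvalue-Gap Construction}\label{S:gaps}

In this section we look for a non-zero $n\times K$ matrix $V$, not assumed to be an isometry, for which prescribed eigenvalues of several matrices $V^*A_iV$ coincide. Here $K\ge2$.

The idea is to let $V$ range over a family in which its domain forms a vector bundle with only one non-zero Chern class of positive degree. Wherever an eigenvalue gap is open, the bundle splits, and a rank condition then forces that class to vanish. A covering argument of Lusternik--Schnirelmann type, as in \cite{FH}, shows that the gaps must all close at some point. We use only standard properties of Chern classes \cite{MS}, reduced modulo a prime $p$.

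\begin{lem}\label{split}
Let $E$ be a complex vector bundle of rank $K$ over a manifold $O$. Suppose its total Chern class in $H^*(O;\F_p)$ is $1+u$, where $u=c_K(E)$. Suppose also that $E$ has a subbundle $S$ of rank $j\ge1$ which embeds in a trivial bundle of rank $r<\ell K+j$, where $\ell\ge1$. Then $u^\ell=0$.
\end{lem}

\begin{proof}
Write $E=S\oplus S'$ and $S\oplus Q\cong O\times\C^r$. Then $E\oplus Q$ is the sum of $S'$ and a trivial bundle, so
\[
(1+u)\,c(Q)=c(S').
\]
Since $\rank S'<K$, comparing terms of degree $2bK$ gives
\[
c_{bK}(Q)=-u\,c_{(b-1)K}(Q)\qquad\text{for all } b\ge1.
\]
Hence $(-u)^\ell=c_{\ell K}(Q)$. This class vanishes, because $\rank Q=r-j<\ell K$.
\end{proof}

\begin{thm}\label{gaps}
Let $A_1,\dots,A_N$ be $n\times n$ Hermitian matrices, not necessarily distinct. For each $i$, let $1\le j_i<K$ and $\ell_i\ge1$ be integers with
\[
\nu_+(A_i)<\ell_iK+j_i,\qquad \nu_-(A_i)<K-j_i .
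\]
If $n>\sum_i\ell_i$, then there is a non-zero $n\times K$ matrix $V$ such that
\[
a_{j_i}(V^*A_iV)=a_{j_i+1}(V^*A_iV)\qquad\text{for all } i .
\]
\end{thm}

\begin{proof}
By Dirichlet's theorem there is a prime $p\equiv1\pmod K$. Choose positive integers $w_1,\dots,w_K$ that represent the $K$ roots of $X^K-1$ in $\F_p$. Modulo $p$, their first $K-1$ elementary symmetric functions vanish, and their product does not.

Let $B=\C P^{nK-1}$, with homogeneous coordinates $z_{ab}$ for $1\le a\le n$ and $1\le b\le K$. Let $L$ be the tautological line bundle and $t=c_1(L)$, so that $H^*(B;\F_p)=\F_p[t]/(t^{nK})$. Consider the Hermitian bundle
\[
E=L^{\otimes w_1}\oplus\cdots\oplus L^{\otimes w_K}.
\]
Its total Chern class is $\prod_b(1+w_bt)=1+u$, where $u$ is a non-zero multiple of $t^K$. In particular,
\begin{equation}\label{nonzero}
u^{n-1}\ne0 .
\end{equation}

The monomial $z_{ab}^{w_b}$ is a linear functional on $L^{\otimes w_b}$. So the matrix $(z_{ab}^{w_b})$ defines a bundle map $V:E\to B\times\C^n$, and this map is non-zero on every fibre. Each $H_i=V^*A_iV$ is a Hermitian endomorphism of $E$. Define the open sets
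\[
O_i=\{z\in B:\ a_{j_i}(H_i(z))>a_{j_i+1}(H_i(z))\}.
\]
It suffices to show that they do not cover $B$. Indeed, at a point outside all of them, the matrix of $V$ in an orthonormal basis of the fibre is the one we want.

Fix $i$. Over $O_i$, the eigenvectors belonging to the $j_i$ largest eigenvalues of $H_i$ span a subbundle $S$ of rank $j_i$. Since $\nu_-(H_i)\le\nu_-(A_i)<K-j_i$, we have $a_{j_i+1}(H_i)\ge0$. So $H_i$ is positive definite on $S$. Write $A_i\le T^*T$, where $T$ has $\nu_+(A_i)$ rows. Every non-zero vector $x$ in $S$ satisfies
\[
0<\langle H_ix,x\rangle\le\|TVx\|^2 .
\]
Thus $TV$ embeds $S$ in a trivial bundle of rank $\nu_+(A_i)$. By Lemma~\ref{split}, $u^{\ell_i}$ restricts to zero on $O_i$. It therefore lifts to the relative group $H^*(B,O_i;\F_p)$.

If the $O_i$ covered $B$, the cup product of these lifts would lie in $H^*(B,B;\F_p)=0$. Then $u^{\sum\ell_i}=0$. As $\sum_i\ell_i\le n-1$, this contradicts \eqref{nonzero}.
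\end{proof}

For example, when $K=3$ we may take $p=7$ and $(w_1,w_2,w_3)=(1,2,4)$. The most useful case of the theorem is $\ell_i=1$, in which each coincidence costs exactly one dimension.

\begin{thm}\label{mult}
Let $A_1,\dots,A_d$ be $n\times n$ Hermitian matrices, and let $1\le\mu_i\le K$. Suppose that
\[
\nu_+(A_i)\le K,\qquad \nu_-(A_i)\le K-\mu_i,\qquad n>\sum_i(\mu_i-1).
\]
Then there is a non-zero $n\times K$ matrix $V$ such that, for every $i$, the largest eigenvalue of $V^*A_iV$ has multiplicity at least $\mu_i$. The bound on $n$ is best possible.
\end{thm}

\begin{proof}
Apply Theorem~\ref{gaps}, listing $A_i$ once for each $j=1,\dots,\mu_i-1$, always with $\ell=1$.

For sharpness, let $n=\sum_i(\mu_i-1)$ and let the $A_i$ be complementary projections of ranks $\mu_i-1$. Then $V^*A_iV$ is positive semidefinite of rank less than $\mu_i$. Its largest eigenvalue can have multiplicity $\mu_i$ or more only if $V^*A_iV=0$. Summing over $i$ gives $V=0$.
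\end{proof}

With $K=\max(n,\mu_1,\dots,\mu_d)$, the theorem applies to arbitrary positive semidefinite matrices. At the other extreme, with $\mu_i=K$, it extends the fact that more than $c$ vectors in $\C^c$ are linearly dependent.

\begin{cor}
Let $C_1,\dots,C_d$ be $c\times K$ matrices with $d>c$. There are $K\times K$ matrices $U_i$, not all zero and each a scalar multiple of a unitary, such that $\sum_iC_iU_i=0$.
\end{cor}

\begin{proof}
The kernel of $[C_1\ \cdots\ C_d]$ in $\C^{dK}$ has dimension greater than $d(K-1)$. Compress the $d$ block projections to this kernel, and apply Theorem~\ref{mult} with $\mu_i=K$. Take the $U_i$ to be the blocks of $V$.
\end{proof}

\begin{rem}
The argument is not confined to linear maps. Let $f_1,\dots,f_d$ be continuous maps from the unit sphere of the $n\times K$ matrices to the $K\times K$ matrices, with $f_i(VU)=f_i(V)U$ for all unitary $U$. If $n>d(K-1)$, then at some point all the $f_i$ are scalar multiples of unitaries. To see this, normalize $V$ in the proof of Theorem~\ref{gaps}, and use $f_i(V)^*f_i(V)$ and $f_i(V)$ in place of $H_i$ and $TV$. No arithmetic condition on $K$ is needed.
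\end{rem}

\section{Higher-Rank Projections}\label{S:proj}

We now return to compression-values. Suppose that the span of $A_1,\dots,A_d$ contains $I$, and that $V$ is a non-zero $n\times k$ matrix with every $V^*A_iV$ scalar. Then $V^*V$ is a positive scalar, so $V$ is a multiple of an isometry. The projection $P$ onto its range has rank $k$ and satisfies $PA_iP\in\R P$ for all $i$. It is therefore enough to construct such a $V$.

\begin{thm}\label{main}
Let $\C^n=F\oplus E_1\oplus\cdots\oplus E_d$ be an orthogonal decomposition, and let $P_i$ be the projection onto $E_i$. Let $A_i=B_i+P_i$, where $B_i$ is a Hermitian matrix supported on $F$ with
\[
\nu_+(B_i)\le k,\qquad \nu_-(B_i)\le\dim E_i .
\]
If the span of the $A_i$ contains $I$ and $n>d(k-1)$, then $\Lambda_k(A_1,\dots,A_d)$ is non-empty.
\end{thm}

\begin{proof}
Put $s_i=\dim E_i$. If some $s_i\ge k$, any $k$-dimensional subspace of $E_i$ will do. Otherwise put $\mu_i=k-s_i\ge1$. Then
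\[
\dim F=n-\sum_is_i>\sum_i(\mu_i-1).
\]
Theorem~\ref{mult}, with $K=k$, gives a non-zero map $W:\C^k\to F$ such that the largest eigenvalue $\lambda_i$ of $W^*B_iW$ has multiplicity at least $k-s_i$. The matrix $\lambda_iI-W^*B_iW$ is thus positive semidefinite of rank at most $s_i$. So it equals $X_i^*X_i$ for some $X_i:\C^k\to E_i$. The map $V=W+X_1+\cdots+X_d$ is non-zero, and
\[
V^*A_iV=W^*B_iW+X_i^*X_i=\lambda_iI .\qedhere
\]
\end{proof}

\begin{cor}\label{povm}
Let $A_1,\dots,A_d$ be a measurement on $\C^n$ in which each effect has at most $k$ eigenvalues in $(0,1)$, counted with multiplicity. If $n>d(k-1)$, then $\Lambda_k(A_1,\dots,A_d)$ is non-empty. This can fail for $n=d(k-1)$.
\end{cor}

\begin{proof}
Let $E_i=\ker(I-A_i)$. Since the effects are positive semidefinite with sum $I$, we have $A_jE_i=0$ for $j\ne i$. In particular the $E_i$ are mutually orthogonal. Let $F$ be the orthogonal complement of their sum. The restriction of $A_i$ to $F$ is positive semidefinite of rank at most $k$, so Theorem~\ref{main} applies. The failure at $n=d(k-1)$ is the example given in \S\,\ref{S:intro}.
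\end{proof}

The effects in this result need not commute, and $F$ may be the whole space. For instance, it applies to any five effects of rank three on $\C^{11}$, with $k=3$. The general bound $n\ge dk-1$ would require $\C^{14}$.

Projective measurements satisfy the conjectured bound, and supply the extremal example. The next result shows that no perturbation with small support can turn them into counterexamples, however large its norm and however large $d$.

\begin{cor}
Let $Q_1,\dots,Q_d$ be projections on $\C^n$ with sum $I$, each of rank at least $2q$, where $2q\le k$. Let $G_1,\dots,G_d$ be Hermitian matrices with sum zero, all supported on one subspace $M$ of dimension $q$. If $n>d(k-1)$, then $\Lambda_k(Q_1+G_1,\dots,Q_d+G_d)$ is non-empty.
\end{cor}

\begin{proof}
Take $F=\bigoplus_iQ_iM$, which contains $M$, and $E_i=\ran Q_i\ominus Q_iM$. Then $\dim E_i\ge q$. The restriction of $Q_i+G_i$ to $F$ has at most $2q$ positive and at most $q$ negative eigenvalues. Apply Theorem~\ref{main}.
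\end{proof}

For an arbitrary measurement we obtain the conjecture in a stable form. Adding a projective measurement with $d$ outcomes of rank $s$ should raise the guaranteed rank by $s$, and for large $s$ the expected total is reached.

\begin{cor}
Let $A_1,\dots,A_d$ be any measurement on $\C^n$ with $n>d(k-1)$. Let $Q_1,\dots,Q_d$ be complementary projections of rank $s$ on $\C^{ds}$, where $k+s\ge\max_i\rank A_i$. Then
\[
\Lambda_{k+s}(A_1\oplus Q_1,\dots,A_d\oplus Q_d)\ne\emptyset .
\]
\end{cor}

\begin{proof}
We have $n+ds>d(k+s-1)$. Apply Corollary~\ref{povm} with $k+s$ in place of $k$.
\end{proof}

We finish by showing that the rank hypothesis cannot be doubled without proving the whole conjecture.

\begin{thm}\label{reduction}
Fix $k$. If Conjecture~\ref{conj} holds for all measurements whose effects have rank at most $2k-1$, then it holds for all Hermitian tuples.
\end{thm}

\begin{proof}
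Let $A_1,\dots,A_d$ be any measurement on $\C^n$ with $n>d(k-1)$. Write $A_i=\sum_{t=1}^nc_{it}^*c_{it}$ with row vectors $c_{it}$. Besides the $n\times k$ unknown $V$, introduce $(k-1)\times k$ unknowns $X_{i,1},\dots,X_{i,2n}$ for each $i$, and put $X_{i,0}=0$. Writing $\equiv$ for equality modulo scalar matrices, impose the following conditions for all $i$ and $1\le t\le n$:
\begin{align}
X_{i,2t-1}^*X_{i,2t-1}+X_{i,2t-2}^*X_{i,2t-2}+V^*c_{it}^*c_{it}V&\equiv0,\label{one}\\
X_{i,2t}^*X_{i,2t}+X_{i,2t-1}^*X_{i,2t-1}&\equiv0,\label{two}\\
X_{i,2n}^*X_{i,2n}&\equiv0.\label{three}
\end{align}

Stack the unknowns into one matrix $\widetilde V$ with $n'=n+2nd(k-1)$ rows. There are $d'=(2n+1)d$ conditions, and $n'>d'(k-1)$. Each has the form $\widetilde V^*C\widetilde V\equiv0$, where $C$ is positive semidefinite of rank at most $2k-1$. The sum of these matrices $C$ is positive definite, so a congruence turns them into a measurement. By hypothesis there is a non-zero solution $\widetilde V$.

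Subtracting \eqref{one} from \eqref{two} and summing over $t$ gives $V^*A_iV\equiv X_{i,2n}^*X_{i,2n}$. This is scalar by \eqref{three}.

It remains to see that $V\ne0$. A scalar $k\times k$ matrix of rank less than $k$ is zero. So if $V=0$, then \eqref{one} and \eqref{two} force $X_{i,1},X_{i,2},\dots$ to vanish in turn, contrary to $\widetilde V\ne0$.
\end{proof}

For effects of ranks $r_i\ge k$, we can apply Theorem~\ref{gaps} to each $j=1,\dots,k-1$ with $\ell=1+\lfloor(r_i-j)/k\rfloor$. This gives a rank-$k$ compression whenever
\[
n>\sum_i\big(r_i-\lfloor r_i/k\rfloor\big).
\]
An effect of rank $k$ contributes the conjectured amount $k-1$ to this sum, but an effect of rank $k+1$ contributes $k$. So the first case that our method does not reach is the following.

\begin{prob}
Does Conjecture~\ref{conj} hold for measurements whose effects have rank $k+1$?
\end{prob}

\section{Concluding Remark}\label{S:end}

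Consider a noise process that applies one of the operators $M_1,\dots,M_d$ and leaves a classical record of which one occurred. Its error operators are $M_i\otimes|i\rangle$, and these have mutually orthogonal ranges. The Knill--Laflamme conditions \cite{KL} for a code with projection $P$ then reduce to
\[
PM_i^*M_iP\in\R P\qquad\text{for all } i.
\]
Thus $\Lambda_k(M_1^*M_1,\dots,M_d^*M_d)$ is non-empty exactly when the measurement can be undone on some $k$-dimensional subspace.

Corollary~\ref{povm} says that this is always possible when $n>d(k-1)$, provided no effect has more than $k$ eigenvalues strictly between $0$ and $1$. Within this class, non-commuting effects never require a larger system than the worst projective measurement with the same number of outcomes. Conjecture~\ref{conj} asserts the same for arbitrary noise, with $d$ the dimension of the span of the products of error operators.

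\end{document}
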